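\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}

\begin{document}
\title{Isomorphisms of Hessenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper determines all the biholomorphic maps between connected complex Hessenberg manifolds, in every Lie type and every codimension. Such a manifold $\Hess_\cR(H)$ lies in the flag manifold $G/B$ of a simple Lie algebra $\g$. It depends on a set $\cR$ of positive roots and on a regular element $H$ of a Cartan subalgebra $\ft$. Suppose that it is not all of $G/B$. We prove that its only holomorphic vector fields are those given by $\ft$, and that it determines $\g$ and $\cR$. We then prove that, outside an explicit list of cases, every isomorphism between two such manifolds extends to the flag manifolds. In particular the manifold determines $H$, up to a scalar and a symmetry of the root system. The list consists of the toric Hessenberg manifolds, of one family in each classical type, and of two manifolds of type $G_2$. We find all the isomorphisms in these cases too. The maps are never assumed to preserve a subbundle of the tangent bundle.

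\medskip
Theorems stating that a geometric transformation must come from a semisimple group begin with Liouville's theorem on conformal maps. They were extended to the boundaries of rank one symmetric spaces by Kor\'anyi and Reimann \cite{KR} and by Pansu \cite{P}. In higher rank they are due to Yamaguchi \cite{Y} and to Cowling, De~Mari, Kor\'anyi and Reimann \cite{CDKR}, who introduced multicontact maps. The global holomorphic counterpart is Demazure's theorem \cite{D} that every automorphism of $G/B$ comes from an automorphism of $\g$.

Ottazzi \cite{O} asked whether submanifolds of a rigid manifold are again rigid, and studied this question on the Hessenberg manifolds of \cite{DPS}. His answer is local. He equips a Bruhat chart with a multicontact structure and, under suitable hypotheses, identifies its infinitesimal symmetries with a quotient of a parabolic subalgebra. We answer the global form of the question, in which only the complex structure is given.

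Two earlier works are close to ours. In type $A$, Jang, Kuroki, Masuda, Sato and Zeng \cite{JKMSZ} showed that the reductive part of the connected automorphism group is a torus, and they bounded the group of components. Brosnan, Escobar, Hong, Lee, Lee, Mellit and Sommers \cite{BEH} treated Hessenberg manifolds of codimension one. They computed the vector fields and the first order deformations in all types, and they classified the isomorphisms in type $A$. To our knowledge the isomorphism problem was open in higher codimension, and outside type $A$ even in codimension one. We do not study deformations.

\medskip
The argument runs as follows. A map that commutes with the maximal torus $T$ must rescale the simple root coordinates of each Bruhat chart. It therefore defines an element $t_w\in T$ for each $w$ in the Weyl group, and these elements determine it. This rests on the coordinates of the chamber ansatz of Berenstein and Zelevinsky \cite{BZ}, for which we include a short proof. The same coordinates control the vector fields. They already give an extension theorem for all $T$-stable subvarieties, smooth or not, that contain the flag manifolds of rank two.

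For a general Hessenberg manifold we compare $t_w$ in adjacent charts by means of the normal bundle of the line joining their centres. Transport along invariant lines is an idea of Guillemin and Zara \cite{GZ}; here it carries numerical factors that depend on $H$. The consistency of these factors forces cross-ratios of roots to be preserved, and this leads to the classification.

Section~\ref{pre} fixes the notation and presents an example. Section~\ref{gen} treats general invariant subvarieties. The main result is Theorem~\ref{main} in Section~\ref{hess}, and the exceptional isomorphisms are constructed in Section~\ref{exc}.

\section{Preliminaries}\label{pre}

We recall the Bruhat charts and the Hessenberg manifolds, and then look at the smallest case in which both rigidity and its failure occur. All varieties are projective over $\C$, so that holomorphic maps are algebraic.

\subsection{Simple Lie algebras and Bruhat charts}
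Let $\g$ be a complex simple Lie algebra of rank $l\ge2$. Let $G=\Int(\g)$, and let $T$ be a maximal torus, with Lie algebra $\ft$. Write $\Sigma\supset\Sigma_+\supset\Delta$ for the roots, the positive roots and the simple roots, numbered as in \cite{B}. The dominance order is $\preceq$, the highest root is $\theta$, and the Weyl group is $W$. We denote by $E_\gamma$ a root vector and also the vector field that it generates. We write $H'\parallel H$ if $H'$ and $H$ are proportional.

Let $B$ be the Borel subgroup of the \emph{negative} roots, and put $\cF=G/B$. As $\cF$ is the variety of Borel subalgebras, isomorphisms of Lie algebras induce isomorphisms of flag manifolds. The $T$-fixed point $wB$ is denoted by $w$. The unipotent group $N_w$ with roots $w\Sigma_+$ acts simply transitively on the Bruhat chart $U_w$, which is the smallest $T$-stable open neighbourhood of $w$.

A function $f$ has \emph{degree} $\nu$ if $f(tx)=t^\nu f(x)$ for all $t\in T$. The regular functions on $U_w$ form a polynomial ring with generators of degrees $w\gamma$, $\gamma\in\Sigma_+$. For $\alpha\in\Delta$ there is, up to a scalar, just one function $z_{w,\alpha}$ of degree $w\alpha$. It satisfies
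\begin{equation}\label{chi}
z_{w,\alpha}(nx)=z_{w,\alpha}(x)+\chi(n),\qquad n\in N_w,
\end{equation}
where $\chi:N_w\to\C$ is a homomorphism with kernel $N_w\cap N_{ws_\alpha}$.

For $I\subset\Delta$, with Levi subgroup $L_I$, we call $\cF_{w,I}=wL_IB/B$ a \emph{face} of rank $|I|$. It is a flag manifold, and it is a connected component of the fixed set of $\bigcap_{\alpha\in I}\ker w\alpha$. Faces of rank one are called \emph{lines}. The first lemma is a form of the chamber ansatz \cite{BZ}.

\begin{lemma}\label{gallery}
Let $v_0,\dots,v_m\in W$ be a minimal gallery between opposite chambers, with $v_k=v_{k-1}s_{\delta_k}$ and $\delta_k\in\Delta$. Put $\beta_k=v_{k-1}\delta_k$, $z_k=z_{v_{k-1},\delta_k}$ and $\Omega=\bigcap_kU_{v_k}$. Then $(z_1,\dots,z_m)$ is injective on $\Omega$, and the $dz_k$ form a coframe there. Moreover $E_{\beta_j}z_k=0$ for $j>k$, and $E_{\beta_k}z_k$ is a non-zero constant.
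\end{lemma}
\begin{proof}
The $\beta_j$ enumerate $v_0\Sigma_+$, and $\beta_j\in v_{k-1}\Sigma_+$ when $j\ge k$. So the last assertion follows from \eqref{chi}, and it implies that the $dz_k$ form a coframe. Suppose that all the $z_k$ agree at $x,y\in\Omega$, and write $y=nx$ with $n\in N_{v_0}$. By \eqref{chi}, if $n\in N_{v_{k-1}}$ then $n\in N_{v_k}$. Hence $n\in N_{v_0}\cap N_{v_m}=\{1\}$.
\end{proof}

\subsection{Hessenberg manifolds}
Let $\cR\subset\Sigma_+$ contain $\Delta$ and, with each of its roots, all smaller positive roots. Put $\cC=\Sigma_+\setminus\cR$ and $\fb_\cR=\fb\oplus\bigoplus_{\gamma\in\cR}\g_\gamma$. For regular $H\in\ft$ define
\[
X(H)=\Hess_\cR(H)=\{gB:\Ad(g^{-1})H\in\fb_\cR\}.
\]
By \cite{DPS}, $X(H)$ is a smooth $T$-stable variety of dimension $|\cR|$. It is connected precisely because $\Delta\subset\cR$. If $\cR=\Delta$ it is the toric variety of the fan of Weyl chambers, whatever $H$ is. For $\gamma\in\cR$ the curve $w\exp(zE_\gamma)B$ lies in $X(H)$, so the tangent weights at $w$ are the roots in $w\cR$.

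Two remarks will be used throughout. First, the intersection of $X(H)$ with a face is a connected Hessenberg manifold of that face. Secondly, $w^{-1}X(H)=X(w^{-1}H)$. A formula proved at the point $1$ therefore holds at $w$, with every root replaced by its image under $w$. We call the resulting formulas its \emph{translates}.

A \emph{bond} is a pair $\{\alpha,\beta\}$ of adjacent simple roots. It is \emph{loose} if $\alpha+\beta\in\cC$, \emph{tight} if all the positive roots in its span lie in $\cR$, and \emph{mixed} otherwise. Only a multiple bond can be mixed. We say that $\cR$ is \emph{bond-defined} if every minimal root of $\cC$ is supported on a bond.

\subsection{A case study: $\mathfrak{sl}(4,\C)$}
Here $\cF$ consists of the flags $V_1\subset V_2\subset V_3$ in $\C^4$, and there are two bonds. If both are tight and $\cR\ne\Sigma_+$, the manifold is given by $HV_1\subset V_3$. This is the main example of \cite{O}. It determines the eigenvalues of $H$ up to an affine transformation \cite{BEH}.

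If only the first bond is tight, the manifold is given by $HV_2\subset V_3$. Let $A=H-c$ be invertible. The map
\[
(V_1,V_2,V_3)\longmapsto(AV_1,AV_2,V_3)
\]
is an isomorphism onto the manifold defined in the same way by $A^{-1}$, and it does not extend to $\cF$. So at most the cross-ratio of the eigenvalues can be recovered. We shall see that a tight bond next to a loose one always recovers a cross-ratio.

\section{Invariant subvarieties of $G/B$}\label{gen}

A closed irreducible $T$-stable subvariety of $\cF$ is \emph{admissible} if it contains all the lines. Every $X(H)$ is admissible. We reduce the study of arbitrary isomorphisms between admissible varieties to that of the \emph{equivariant} ones, which commute with $T$.

\subsection{Equivariant isomorphisms}
Let $\varphi:X\to X'$ be an equivariant isomorphism of admissible subvarieties. The degrees of the functions on $X\cap U_w$ form the monoid generated by $w\Delta$, and this monoid determines $w$. Hence $\varphi$ fixes $w$ and maps $X\cap U_w$ onto $X'\cap U_w$. Since $z_{w,\alpha}\circ\varphi$ has degree $w\alpha$, there is a unique $t_w\in T$ such that
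\[
z_{w,\alpha}\circ\varphi=t_w^{w\alpha}\,z_{w,\alpha},\qquad\alpha\in\Delta .
\]
For $\alpha,\beta\in\Delta$ we put
\[
F_{\alpha\beta}(w)=(t_{ws_\alpha}/t_w)^{w\beta}.
\]
These numbers do not change if $\varphi$ is composed with an element of $T$. The two coordinates on a line are reciprocal up to a constant, so $F_{\alpha\alpha}=1$. Consequently $F_{\alpha\beta}(w)$ depends only on the restriction of $\varphi$ to the face $\cF_{w,\{\alpha,\beta\}}$.

\begin{lemma}\label{flat}
{\rm(i)} If $\cF_{w,\{\alpha,\beta\}}\subset X\cap X'$, then $F_{\alpha\beta}(w)=1$.

{\rm(ii)} If all the $F_{\alpha\beta}(w)$ equal $1$, then $\varphi$ is the restriction of an element of $T$.
\end{lemma}
\begin{proof}
(i) In both varieties the face is the component through $w$ of the fixed set of a subgroup of $T$. So $\varphi$ restricts to an automorphism of the face that commutes with $T$. By Demazure's theorem this is given by an element of $T$.

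(ii) All the $t_w$ equal one element $t$. By Lemma~\ref{gallery}, $\varphi=t$ on the dense subset $X\cap\Omega$.
\end{proof}

Both lemmas hold for semisimple algebras as well, so they may be applied inside a face.

\subsection{Vector fields}
A vector field on $X$ is a global derivation of its structure sheaf. It has \emph{weight} $\mu$ if it lowers degrees by $\mu$.

\begin{prop}\label{fields}
A non-zero vector field $V$ of weight $\mu\neq0$ on an admissible variety $X$ is the restriction of a root vector of weight $\mu$.
\end{prop}
\begin{proof}
Choose $w$ so that $w^{-1}\mu$ is dominant. Some coordinate on $X\cap U_w$ is not annihilated by $V$. Comparing degrees gives $w^{-1}\mu\preceq\gamma\preceq\theta$ for some $\gamma\in\Sigma_+$. Thus $\mu$ is a weight of the adjoint representation, that is, a root.

Take a gallery as in Lemma~\ref{gallery} with $\beta_m=\mu$. For $k<m$, the root $\beta_k$ is simple in $v_{k-1}\Sigma_+$, and $\mu$ is another root of this positive system. No non-zero function on $U_{v_{k-1}}$ has degree $\beta_k-\mu$, so $Vz_k=0$. The function $Vz_m$ has degree $0$ and is therefore constant. Hence $V-cE_\mu$ annihilates all the $z_k$ for a suitable $c\in\C$, and it vanishes on $X\cap\Omega$.
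\end{proof}

\begin{prop}\label{reduction}
Let $X$ and $X'$ be admissible subvarieties of the flag manifolds of $\g$ and $\g'$. Suppose that their equivariant automorphisms all belong to $T$ and $T'$ respectively. Then $\Aut^0(X)$ is the identity component of the stabilizer of $X$ in $G$. Every isomorphism $X\to X'$ is a composition $\sigma\circ\varphi$. Here $\sigma$ is induced by an isomorphism $\g\to\g'$, and $\varphi$ is an equivariant isomorphism onto an admissible subvariety of $\cF$.
\end{prop}
\begin{proof}
The Lie algebra of $\Aut^0(X)$ consists of the vector fields. Its zero weight space is the Lie algebra of the centralizer of $T$, namely $\ft$. With Proposition~\ref{fields} this proves the first assertion. It also shows that $T$ is a maximal torus of the linear algebraic group $\Aut^0(X)$. The same holds for $X'$.

Let $f:X\to X'$ be an isomorphism. After composing with an element of $\Aut^0(X')\subset G'$, we may assume that $fTf^{-1}=T'$. Then $f$ matches the fixed points and their smallest stable neighbourhoods. The induced map of character lattices thus sends the monoid generated by each $w\Delta$ onto that generated by some $w'\Delta'$. It therefore sends $\Sigma$ onto $\Sigma'$, and so it is induced by an isomorphism $\sigma:\g\to\g'$. The map $\varphi=\sigma^{-1}\circ f$ is equivariant.
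\end{proof}

Lemma~\ref{flat} and Proposition~\ref{reduction} give at once the following extension theorem.

\begin{theorem}\label{extension}
Let $X$ and $X'$ be closed irreducible torus-stable subvarieties of the flag manifolds of $\g$ and $\g'$, each containing all the faces of rank two. Then every isomorphism $X\to X'$ is induced by an isomorphism $\g\to\g'$.
\end{theorem}

\section{Isomorphisms of Hessenberg manifolds}\label{hess}

We now state the classification and prove that its conditions are necessary. In the classical types we write $h_i=e_i(H)$ and $h_i'=e_i(H')$. We denote by $H^{-1}$ the element with coordinates $1/h_i$, when it exists.

A pair $(H,H')$ of non-proportional regular elements is \emph{exceptional} for $\cR$ if $\cR$ is bond-defined and one of the following holds.
\begin{itemize}
\item[(T)] $\cR=\Delta$.
\item[(A)] The type is $A_l$, and one M\"obius transformation sends each $h_i$ to $h_i'$.
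\item[(B)] The type is $B_l$ with $l\ge2$, the double bond is not tight, and $H'\parallel H^{-1}$.
\item[(C)] The type is $C_l$ with $l\ge3$, the double bond is not mixed, and $H'\parallel H^{-1}$.
\item[(D)] The type is $D_l$ with $l\ge4$, the two bonds of the fork are both loose or both tight, and $H'\parallel H^{-1}$. For $D_4$, any numbering of the diagram is allowed.
\item[(G)] The type is $G_2$, $|\cR|$ is $3$ or $4$, and $H$, $H'$ span the two isotropic lines of the Killing form on $\ft$.
\end{itemize}

\begin{theorem}\label{main}
Suppose that $\Delta\subset\cR\neq\Sigma_+$, and let $H\in\ft$ be regular.
\begin{itemize}
\item[(i)] The holomorphic vector fields on $X(H)$ are those given by $\ft$, so that $\Aut^0X(H)=T$.
\item[(ii)] An equivariant isomorphism $X(H)\to X(H')$ exists if and only if $H'\parallel H$ or $(H,H')$ is exceptional. It is unique up to an element of $T$.
\item[(iii)] Every isomorphism from $X(H)$ onto a connected Hessenberg manifold of a simple Lie algebra $\g'$ is the composition of an isomorphism as in {\rm(ii)} with a map induced by an isomorphism $\g\to\g'$.
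\end{itemize}
\end{theorem}

If $H'\parallel H$ then $X(H')=X(H)$, and the maps in (ii) are the elements of $T$. The proof needs some preparation. From now on $\varphi:X(H)\to X(H')$ is an equivariant isomorphism. It preserves the intersection with each face. We put
\[
u_\gamma=\gamma(H')/\gamma(H),\qquad\gamma\in\Sigma .
\]
For $\gamma\in w\cR$, let $c_w(\gamma)$ be the eigenvalue of $d\varphi_w$ on the tangent direction of weight $\gamma$. Thus $c_w(w\alpha)=t_w^{w\alpha}$ for $\alpha\in\Delta$.

\subsection{Transport along a line}
\begin{lemma}\label{string}
Let $\alpha\in\Delta$ and $\gamma\in\cR\setminus\{\alpha\}$. Let $d$ be the number of roots of $\cC$ in the $\alpha$-string through $\gamma$. Then
\begin{equation}\label{S}
u_{\gamma+d\alpha}\,c_{s_\alpha}(\gamma+d\alpha)=u_\gamma\,c_1(\gamma)\,c_1(\alpha)^d .
\end{equation}
\end{lemma}
\begin{proof}
Composing $\varphi$ with $t\in T$ multiplies both sides by $t^{\gamma+d\alpha}$. So we may assume that $\varphi$ is the identity on the line $\ell=\cF_{1,\{\alpha\}}$.

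Let $\fu$ be the sum of the positive root spaces other than $\g_\alpha$. The map $(Y,gB)\mapsto\exp(Y)gB$, with $g\in L_{\{\alpha\}}$, identifies $\fu\times\ell$ with $U_1\cup U_{s_\alpha}$. We have $\Ad(\exp(-Y))H=H+[H,Y]+O(Y^2)$. Hence $\ad H$ maps the normal bundle of $\ell$ in $X(H)$ isomorphically onto the bundle $\mathcal E$ whose fibre at $gB$ is $\Ad(g)(\fb_\cR\cap\fu)$. This bundle does not depend on $H$. Thus
\[
D=\ad H'\circ d\varphi\circ(\ad H)^{-1}
\]
is a $T$-equivariant automorphism of $\mathcal E$.

Distinct strings carry distinct characters of $\ker\alpha$, so $D$ preserves the summand of $\mathcal E$ that belongs to a string $\beta,\dots,\beta+m\alpha$. Identify the sum of these root spaces with the binary forms of degree $m$. We do this so that $x^{m-j}y^j$ spans $\g_{\beta+j\alpha}$ and $\exp(zE_\alpha)$ acts by $x\mapsto x+zy$. The fibre of the summand over $\exp(zE_\alpha)B$ then consists of the forms divisible by $(x+zy)^d$. So the summand is the direct sum of the line bundles spanned by
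\begin{equation}\label{frame}
(x+zy)^d\,x^{m-d-j}y^j,\qquad 0\le j\le m-d .
\end{equation}
They all have degree $-d$, so $D$ is a constant matrix in this frame. It is diagonal because it commutes with $T$. The $j$-th line bundle has fibre $\g_{\beta+j\alpha}$ at $1$ and $\g_{\beta+(j+d)\alpha}$ at $s_\alpha$. Computing the $j$-th entry of $D$ at these two points gives \eqref{S}.
\end{proof}

Taking $\gamma=\beta$ in \eqref{S}, and using Lemma~\ref{flat}(i), we obtain for $\alpha\ne\beta$
\begin{equation}\label{F}
F_{\alpha\beta}(1)=\begin{cases}u_\beta/u_{s_\alpha\beta}&\text{if $\{\alpha,\beta\}$ is loose,}\\
1&\text{if $\{\alpha,\beta\}$ is tight or is not a bond.}\end{cases}
\end{equation}
Next let $\alpha,\beta,\gamma$ be a path in the Dynkin diagram, so that $s_\alpha$ and $s_\gamma$ commute. The elements $t_{ws_\alpha}/t_w$ and $t_{ws_\gamma}/t_w$ are trivial on $w\alpha$ and $w\gamma$. Evaluating $t_{s_\alpha s_\gamma}/t_1$ on $\beta$ in two ways therefore gives
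\begin{equation}\label{square}
F_{\alpha\beta}(1)\,F_{\gamma\beta}(s_\alpha)=F_{\gamma\beta}(1)\,F_{\alpha\beta}(s_\gamma).
\end{equation}
Call the path \emph{unbalanced} if one of its bonds is loose and the other is tight. For such a path \eqref{square} states that a cross-ratio is preserved:
\begin{equation}\label{cross}
u_\beta\,u_{s_\alpha s_\gamma\beta}=u_{s_\alpha\beta}\,u_{s_\gamma\beta}.
\end{equation}

\begin{lemma}\label{prop}
Each of the following conditions implies that $H'\parallel H$.
\begin{itemize}
\item[(i)] There are independent roots $\gamma,\delta$ with $u_{w\gamma}=u_{w\delta}$ for all $w\in W$.
\item[(ii)] All the bonds in the support of some minimal root of $\cC$ are tight.
\end{itemize}
\end{lemma}
\begin{proof}
In case (i), $H\wedge H'$ is annihilated by the $W$-orbit of $\gamma\wedge\delta$. This orbit spans $\Lambda^2\ft^*$, which is an irreducible $W$-module \cite[Ch.~V, \S2, Ex.~3]{B}.

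In case (ii), write the root as $\gamma+\alpha$, with $\gamma\in\cR$ and $\alpha\in\Delta$. By \eqref{F} and Lemma~\ref{flat}(ii), $\varphi$ agrees with an element of $T$ on the face given by the support. So \eqref{S} becomes $u_{\gamma+d\alpha}=u_\gamma$, where $d\geq1$. This identity and its translates give (i).
\end{proof}

\subsection{Mixed bonds}
Let $\g$ have type $B_2$ or $G_2$, with short simple root $a$ and long simple root $b$. Put $m=2$ or $3$ respectively, and $b'=b+ma$. If the bond is mixed, then
\[
\cR=\cR_k=\{a\}\cup\{b+ja:0\le j<k\},\qquad 2\le k\le 2m-2 .
\]
Put $\rho=b'$ if $k=2$, and $\rho=b+b'$ if $k>2$. We write $p=a(H)$ and $q=(a+b)(H)$, and similarly $p'$, $q'$.

\begin{prop}\label{mixed}
For a mixed bond,
\begin{equation}\label{Fm}
F_{ab}(1)=1,\qquad F_{ba}(1)=u_\rho/u_{a+b},
\end{equation}
and $p'/q'$ is equal to $p/q$ or to $q/p$. In type $G_2$, either $H'\parallel H$ or {\rm(G)} holds.
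\end{prop}
\begin{proof}
Let $P_b$ be the parabolic subgroup generated by $B$ and $L_{\{b\}}$, and call the fibres of $\cF\to G/P_b$ \emph{$b$-lines}. Suppose first that $k\le m$. Then $\fb_\cR$ is $P_b$-stable, so $X(H)$ is fibred by $b$-lines. Their images under $\varphi$ are numerically equivalent to $\cF_{1,\{b\}}$. They are therefore contracted in $G/P_b$, and so they are $b$-lines.

Normalize $\varphi$ so that $t_1=1$, and use the proof of Lemma~\ref{string} with $\alpha=a$ and $d=m+1-k$. Along $\ell$, the direction of the $b$-lines is $(x+zy)^m$. Its image under $\ad H$ is $(x+zy)^{m-1}(b(H)x+b'(H)zy)$. In the frame \eqref{frame} this has coordinates
\begin{equation}\label{vertical}
\bigl(b(H),\,b'(H)z\bigr)\quad\text{or}\quad\bigl(b(H),\,(b+b')(H)z,\,b'(H)z^2\bigr),
\end{equation}
according as $k=2$ or $k=3$. The matrix $D$ sends this vector to a multiple of the corresponding one for $H'$, and its first entry is $u_b$. Hence
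\begin{equation}\label{D}
D=\operatorname{diag}(u_b,u_{b'})\quad\text{or}\quad D=\operatorname{diag}(u_b,u_{b+b'},u_{b'}).
\end{equation}
The last entry, computed at $s_a$, gives $c_{s_a}(b')=1$, that is, $F_{ab}(1)=1$. The second entry, computed at $1$, gives $c_1(a+b)=u_\rho/u_{a+b}$. By \eqref{S} with $\alpha=b$ and $d=0$, we have $c_1(a+b)=c_{s_b}(a+b)=F_{ba}(1)$. This proves \eqref{Fm}.

If $k=4$, the largest $P_b$-stable subspace of $\fb_\cR$ is $\fb_{\cR_3}$. So $\Hess_{\cR_3}(H)$ is the union of the $b$-lines contained in $X(H)$. As above, $\varphi$ maps it onto $\Hess_{\cR_3}(H')$, and \eqref{Fm} holds again.

By definition $F_{ba}(1)F_{ba}(s_b)=1$. This reads
\begin{equation}\label{recip}
u_\rho\,u_{s_b\rho}=u_a\,u_{a+b}.
\end{equation}
It says that $(p+q)^2/pq$ is preserved in type $B_2$, and that $(2p+q)(p+2q)/pq$ is preserved in type $G_2$. In both cases $p/q+q/p$ is preserved, so $p'/q'$ is $p/q$ or $q/p$.

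Suppose now that the type is $G_2$ and that $H'\not\parallel H$. Put $r=-p-q$. By the translates of the last conclusion, $(p',q',r')\parallel(1/p,1/q,1/r)$. Hence $1/p+1/q+1/r=0$, that is, $p^2+pq+q^2=0$. So $H$ and $H'$ span the two isotropic lines. Write $q=\omega p$, where $\omega^3=1\neq\omega$, and scale so that $(p',q')=(q,p)$. Then
\begin{equation}\label{values}
u_a=\omega,\quad u_{a+b}=\omega^2,\quad u_{2a+b}=1,\quad u_{b'}=-\omega^2,\quad u_{b+b'}=-\omega .
\end{equation}
It remains to exclude $k=4$. In that case \eqref{S} with $\alpha=a$ and $d=0$, together with $F_{ab}=1$, gives $c_w(wb')=t_w^{wb'}$ for all $w$. Then \eqref{S} with $\alpha=b$, $\gamma=b'$ and $d=1$ becomes $F_{ba}(1)^3=u_{b'}/u_{b+b'}$. By \eqref{Fm} and \eqref{values} this says that $-1=\omega$, which is false.
\end{proof}

\subsection{The classification}
\begin{prop}\label{necessity}
Suppose that $\cR\ne\Sigma_+$. If $H'\parallel H$, then $\varphi\in T$. Otherwise $(H,H')$ is exceptional.
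\end{prop}
\begin{proof}
If $H'\parallel H$, all the $u_\gamma$ are equal. The first assertion then follows from \eqref{F}, \eqref{Fm} and Lemma~\ref{flat}(ii).

Assume that $H'\not\parallel H$ and $\cR\ne\Delta$. Type $G_2$ is settled by Proposition~\ref{mixed}. Let $\gamma$ be a minimal root of $\cC$ whose support has at least three elements. By minimality the support contains no loose bond. So, by Lemma~\ref{prop}(ii),
\begin{equation}\label{supp}
\text{the support of such a root contains a mixed bond.}
\end{equation}
In the classical types put $u_{i\pm j}=u_{e_i\pm e_j}$ and $\eps_{ij}=u_{i-j}/u_{i+j}=\eps_{ji}$. Observe that $\eps_{ij}=1$ means $h_i'h_j=h_ih_j'$, and that $\eps_{ij}=-1$ means $h_ih_i'=h_jh_j'$. A regular element has at most one zero coordinate, and none in types $B$ and $C$. Hence $H'\parallel H$ if all the $\eps_{ij}$ equal $1$, and $H'\parallel H^{-1}$ if they all equal $-1$. For $H'=H^{-1}$ we have
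\begin{equation}\label{inv}
u_{i\pm j}=\pm1/h_ih_j,\qquad u_{e_i}=1/h_i^2 .
\end{equation}

\smallskip
{\bf A mixed bond in type $C_l$ or $F_4$.} This cannot occur. By Lemma~\ref{prop}(i), applied to the faces of type $C_3$, it is enough to consider $C_3$. Proposition~\ref{mixed} gives $u_{2e_i}=\pm u_{2e_j}$. After a translation and a scaling, $H'=(h_1,-h_2,h_3)$. Take the path $\alpha=e_1-e_2$, $\beta=e_2-e_3$, $\gamma=2e_3$, and put $\kappa=(h_2+h_3)/(h_2-h_3)\ne1$. By \eqref{Fm}, $F_{\gamma\beta}(1)=\kappa$ and $F_{\gamma\beta}(s_\alpha)=1$. If $\{\alpha,\beta\}$ is tight, then $F_{\alpha\beta}=1$. If it is loose, then $F_{\alpha\beta}(1)=-\kappa$ and $F_{\alpha\beta}(s_\gamma)=-1/\kappa$. In both cases \eqref{square} gives $\kappa=1$, a contradiction.

\smallskip
{\bf A mixed bond in type $B_l$.} By Proposition~\ref{mixed}, each $\eps_{ij}$ is $\pm1$. If two of $\eps_{ij},\eps_{jk},\eps_{ik}$ agree, then so does the third. Hence they all agree, and we may take $H'=H^{-1}$. We must show that $\cR$ is bond-defined.

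If it is not, then by \eqref{supp} some $e_i$ with $i\le l-2$ is minimal in $\cC$. Passing to a face, we may assume that $l\ge3$ and
\[
\cR=\{e_i-e_j:i<j\}\cup\{e_2,\dots,e_l\}.
\]
The face of type $A_{l-1}$ through $1$ lies in $X(H)$, and we normalize $\varphi$ to be the identity on it. For a permutation $w$, the number $g(w)=t_w^{e_i}$ is then independent of $i$. By \eqref{F}, \eqref{Fm} and \eqref{inv}, $g(ws_{\alpha_j})/g(w)$ equals $1$ for $j\le l-2$, and it equals $h_{w(l-1)}/h_{w(l)}$ for $j=l-1$. So $g(w)=Ch_{w(l)}$ for a constant $C\neq0$.

Let $i\ne w(1)$. By \eqref{S} with $d=0$, the number $c_w(e_i)$ is unchanged when $w$ is replaced by $ws_{\alpha_j}$ with $2\le j\le l-1$. Arranging that $w(l)=i$, we find $c_w(e_i)=Ch_i$. Finally, \eqref{S} with $\alpha=\alpha_1$, $\gamma=e_2$ and $d=1$ gives $u_{e_1}h_1=u_{e_2}h_2$. By \eqref{inv} this means $h_1=h_2$, a contradiction. So (B) holds.

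\smallskip
{\bf No mixed bond.} By \eqref{supp}, $\cR$ is bond-defined. Since $\cR\ne\Delta,\Sigma_+$, there are both loose and tight bonds, and hence there is an unbalanced path. On paths of type $A_3$, of type $B_3$ or $C_3$, and on the fork of $D_l$, the relation \eqref{cross} has the respective forms
\begin{align}
u_{2-3}\,u_{1-4}&=u_{1-3}\,u_{2-4},\label{A3}\\
\eps_{13}&=\eps_{23},\label{B3}\\
u_{1-2}\,u_{1+2}&=u_{1-3}\,u_{1+3},\label{fork}
\end{align}
up to translation. In type $A_l$, the translates of \eqref{A3} say that all the cross-ratios of the $h_i$ are preserved. This is (A).

In types $B_l$, $C_l$ and $D_l$, we claim that \eqref{B3} holds for all signed permutations of the indices. This is clear if the unbalanced path has type $B_3$ or $C_3$. In type $D_l$ with $l\geq5$ there is always an unbalanced path other than the fork. In type $D_4$ we number the diagram so that the two bonds of the fork are alike, and then both the other paths are unbalanced. So in the remaining cases \eqref{A3} holds for all signed permutations. Dividing it by its image under $e_3\mapsto-e_3$ gives \eqref{B3}, as claimed.

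Applying $e_1\mapsto-e_1$ to \eqref{B3} gives $\eps_{13}^{-1}=\eps_{23}$. Hence the $\eps_{ij}$ have a common value $\pm1$, and we may take $H'=H^{-1}$. In type $C_l$ this is (C). In type $D_l$, \eqref{fork} would give $h_2^2=h_3^2$. So the fork is not unbalanced, and (D) holds.

In type $B_l$ we must show that the double bond is not tight. Suppose that it is. Passing to a face, we may assume that $\{\alpha_1,\alpha_2\}$ is the only loose bond. The faces of type $\{\alpha_2,\dots,\alpha_l\}$ then lie in $X(H)$, and $\varphi$ acts on each of them as an element of $T$. Put $\tau=t_{s_{\alpha_1}}/t_1$. By \eqref{S}, $\tau^{e_2-e_3}=u_{2-3}/u_{1-3}$ and $\tau^{e_2}=u_{e_2}/u_{e_1}$. By \eqref{F}, $\tau^{e_3}=1$. Hence $h_1/h_2=h_1^2/h_2^2$ by \eqref{inv}, a contradiction. So (B) holds.

In type $E_l$, any two paths of three vertices are $W$-conjugate up to reversal, as one sees by sliding them along subdiagrams of type $A_4$. So \eqref{cross} holds for all paths and all translates. On each face of type $D_4$ we thus have both \eqref{A3} and \eqref{fork}. By the argument above, $H'$ and $H$ are proportional on each such face. This contradicts Lemma~\ref{prop}(i).

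In type $F_4$, suppose that the path of type $B_3$ is unbalanced. Two orthogonal long roots $\lambda,\mu$ span a subsystem of type $B_2$, which lies in one of type $B_4$. In that subsystem \eqref{B3} holds for all signed permutations. So $u_\lambda=\pm u_\mu$, and the plus sign implies $H'\parallel H$. But among three mutually orthogonal long roots the minus sign cannot always occur. The case of the $C_3$ path follows by exchanging long and short roots, since \eqref{cross} does not depend on their lengths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{necessity} gives the necessity in (ii). Applied with $H'=H$, it gives the uniqueness. The existence is proved in Section~\ref{exc}.

We may now apply Proposition~\ref{reduction}. In the factorization $\sigma\circ\varphi$, the image of $\varphi$ is a Hessenberg manifold in $\cF$. Its tangent weights at $1$ show that its set of roots is $\cR$. This proves (iii).

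For (i), it remains to show that no root subgroup $\exp(\C E_\mu)$ stabilizes $X(H)$. If one does, then $\Ad(g^{-1})E_\mu\in\fb_\cR$ for all $gB\in X(H)$. Choose $w$ so that $\lambda=w^{-1}\mu$ is dominant. Taking $g=w$ shows that $\lambda\in\cR$. As $\theta\in\cC$, the root $\lambda$ is the highest short root. Then $\gamma=\theta-\lambda=-s_\theta\lambda$ is a short positive root, so $\gamma\in\cR$. Differentiating along $g=w\exp(zE_\gamma)$ gives $[E_\gamma,E_\lambda]\in\fb_\cR$. This bracket spans $\g_\theta$, a contradiction.
\end{proof}

\subsection{A remark on the group}
Write $H\sim H'$ if $H'\parallel H$ or $(H,H')$ is exceptional. Let $W_\cR$ be the group generated by $W$ and the diagram automorphisms that preserve $\cR$. A lift of $\sigma\in W_\cR$ to $\Aut(\g)$ maps $X(H)$ onto $X(\sigma H)$. So Theorem~\ref{main} has the following consequence.

\begin{cor}
Let $\Delta\subset\cR\ne\Sigma_+$. The manifold $X(H)$ determines $\g$, and it determines $\cR$ up to a diagram automorphism. Moreover $X(H)\cong X(H')$ if and only if $H'\sim\sigma H$ for some $\sigma\in W_\cR$. There is an exact sequence
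\[
1\longrightarrow T\longrightarrow\Aut X(H)\longrightarrow\{\sigma\in W_\cR:\sigma H\sim H\}\longrightarrow1 .
\]
\end{cor}

Thus the manifolds with a given $\cR\neq\Delta$ depend on $l-1$ moduli. The only exception is a bond-defined $\cR$ in type $A_l$, where there are $l-2$.

\section{Counter-examples to rigidity}\label{exc}

We construct an equivariant isomorphism $X(H)\to X(H')$ for every exceptional pair. Case (T) is contained in \cite{DPS}.

\subsection{The classical types}
Realize $\cF$ as the set of flags $V_1\subset\dots\subset V_n$ in the standard module, isotropic in types $B$, $C$ and $D$. Here $n=l$, except that $n=l-1$ in type $D_l$. Let $K$ be the set of $i<n$ for which $\{\alpha_i,\alpha_{i+1}\}$ is loose. In cases (A), (C) and (D), the manifold $X(H)$ is defined by
\begin{equation}\label{krylov}
HV_i\subset V_{i+1},\qquad i\in K .
\end{equation}
In case (B) one adds the condition $HV_l\subset V_l^\perp$. Let $k(i)$ be the number of elements of $K$ that are at least $i$. Then $H^jV_i\subset V_n$ for $j\le k(i)$.

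In cases (A), (C) and (D) we may assume that $H'=H^{-1}$. (In type $A$, adding a scalar to $H$ does not change $X(H)$.) Put
\[
V_i'=H^{k(i)}V_i .
\]
This shift is familiar from rational Krylov methods \cite{R}. By \eqref{krylov} the $V_i'$ form a flag, and $V_n'=V_n$. For $i\in K$ we have $H^{-1}V_i'=H^{k(i+1)}V_i\subset V'_{i+1}$. We thus obtain an injective equivariant morphism $X(H)\to X(H')$. It is an isomorphism, since both varieties are smooth, connected, projective and of the same dimension.

In case (B), $\ker H$ is spanned by a unit vector $v_0$. Let $\pi$ be the orthogonal projection onto $v_0^\perp$. We may assume that $H'H=\pi$. The stabilizer of $V_l$ in the special orthogonal group acts trivially on the line $V_l^\perp/V_l$. So this line has a unit vector that depends regularly and equivariantly on $V_l$. Let $\xi(x)$ be the coordinate of $Hx$ in it, for $x\in V_l$. Then $\langle Hx,Hy\rangle=\xi(x)\xi(y)$. Put
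\[
Jx=Hx+\sqrt{-1}\,\xi(x)v_0,\qquad V_i'=JH^{k(i)}V_i .
\]
The maps $H$ and $J$ are injective on $V_l$, and $V_l'=JV_l$ is isotropic. Since $\langle H'Jx,Jy\rangle=\langle x,Hy\rangle=0$, we have $H'V_l'\subset V_l'^\perp$. For $i\in K$, the form $\xi$ vanishes on $H^{k(i+1)}V_i$. Hence
\[
H'V_i'=H^{k(i)}V_i=JH^{k(i+1)}V_i\subset V_{i+1}' .
\]
So we have an equivariant morphism $X(H)\to X(H')$.

It remains to check that it is injective. The space $V_l'$ determines $\pi V_l=H'V_l'$. It therefore determines $V_l$ up to the reflection $\iota$ in $v_0^\perp$, which acts on flags as an element of $T$. Suppose that $V_l$ and $\iota V_l$ have the same image. Then $V_l'$ is $\iota$-stable, so it lies in $v_0^\perp$, and $\xi=0$. In that case $V_l=HV_l\subset v_0^\perp$, whence $\iota V_l=V_l$. Thus $V_l$ is determined, and so are all the $V_i$.

\subsection{The case of $G_2$}
Assume (G), and keep the notation of Proposition~\ref{mixed}, with $k=2$ or $3$. The values \eqref{values} show that \eqref{recip} holds. Put $\kappa=u_\rho/u_{a+b}$. If $k=3$, they also show that $u_{b'}/u_{2a+b}=\kappa$.

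Use the coordinates $(Y,gB)$ of Lemma~\ref{string} with $\alpha=a$. Write $Y=Y_1+Y_2$, where $Y_1=\sum_jn_jx^{3-j}y^j$ and $Y_2\in\g_\theta$. The equations of $X(H)$ say that $[H,Y_1]\in\mathcal E$, and they express $Y_2$ in terms of $Y_1$. So $X(H)\cap(U_1\cup U_{s_a})$ is identified with $\mathcal E$. The $b$-lines become the cosets of the sub-bundle spanned by \eqref{vertical}. The matrix \eqref{D} therefore defines an equivariant isomorphism $\psi_1$ of this open set onto the corresponding one in $X(H')$, and $\psi_1$ preserves the $b$-lines.

Define $\psi_w$ in the same way at every $w$. The symmetry of \eqref{D} gives $\psi_{ws_a}=\psi_w$. We claim that the rational maps $\psi_1$ and $\psi_{s_b}$ differ by an element of $T$. By translation, all the $\psi_w$ then differ from $\psi_1$ by elements of $T$. So $\psi_1$ is an isomorphism on every Bruhat chart, which is what we need.

To prove the claim, consider the functions
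\[
z,\qquad\xi=n_1-3zn_0,\qquad\eta_H=n_2-3z^2n_0-\frac q{p+q}\,z\xi ,
\]
omitting $\eta_H$ if $k=2$. They are constant on the $b$-lines. Together with $n_0$ they are coordinates on $X(H)\cap U_1$. Where $n_0=0$, the components of $[H,Y_1]$ in the frame \eqref{frame} are $0$, $q\xi$ and $(p+q)\eta_H$. Hence $\psi_1$ fixes $n_0$ and $z$, and it multiplies $\xi$ and $\eta$ by $\kappa$.

A representative of $s_b$ in the corresponding $SL_2$ inverts $n_0$ and exchanges $z$ with $\xi$, up to constants. It changes the sign of $z\xi$, it fixes the exponential coordinate of degree $2a+b$ on $G/P_b$, and it exchanges $p$ with $q$. Since $\frac q{p+q}+\frac p{p+q}=1$, the function corresponding to $\eta_H$ at $s_b$ is $\eta_H+Cz\xi$, with $C$ independent of $H$. By \eqref{recip}, $\psi_{s_b}$ fixes $n_0$ and $\xi$, and it multiplies $z$ and $\eta+Cz\xi$ by $\kappa^{-1}$. Therefore $\psi_1=t\psi_{s_b}$, where $t^a=\kappa$ and $t^b=1$. This proves the claim and completes the proof of Theorem~\ref{main}.

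\subsection{Comparison with multicontact maps}
In \cite{O}, the chart $X(H)\cap U_1$ is identified with the quotient of $N_1$ by the subgroup with roots $\cC$. A map is multicontact if it preserves the left-invariant line fields of the simple roots.

If $\cR$ is bond-defined and has no mixed bond, this quotient is a product of nilpotent groups, one for each maximal subdiagram whose bonds are all tight. By Lemma~\ref{flat}, an equivariant isomorphism acts on each factor as $t_1$. So it is multicontact, even when it does not extend to $\cF$.

If there is a mixed bond, an exceptional isomorphism satisfies
\[
c_1(a+b)\big/c_1(a)c_1(b)=F_{ba}(1)\neq1 .
\]
Its differential does not respect the bracket of the two line fields, so it is not multicontact. The smallest instance is $\cR=\{a,b,a+b\}$ in type $B_2=C_2$. These are the same data for which \cite{O} finds more local multicontact vector fields than the parabolic subalgebra provides.

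\begin{thebibliography}{99}
\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. 72 (1997), 128--166.
\bibitem{B} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.
\bibitem{BEH} P.~Brosnan, L.~Escobar, J.~Hong, D.~Lee, E.~Lee, A.~Mellit and E.~Sommers, \emph{Automorphisms and deformations of regular semisimple Hessenberg varieties}, preprint.
\bibitem{CDKR} M.~Cowling, F.~De~Mari, A.~Kor\'anyi and H.~M.~Reimann, \emph{Contact and conformal maps in parabolic geometry.~I}, Geom. Dedicata 111 (2005), 65--86.
\bibitem{DPS} F.~De~Mari, C.~Procesi and M.~A.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992), 529--534.
\bibitem{D} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977), 179--186.
\bibitem{GZ} V.~Guillemin and C.~Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. 107 (2001), 283--349.
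\bibitem{JKMSZ} D.~Jang, S.~Kuroki, M.~Masuda, T.~Sato and H.~Zeng, \emph{Automorphisms of GKM graphs and regular semisimple Hessenberg varieties}, preprint, 2024.
\bibitem{KR} A.~Kor\'anyi and H.~M.~Reimann, \emph{Quasiconformal mappings on the Heisenberg group}, Invent. Math. 80 (1985), 309--338.
\bibitem{O} A.~Ottazzi, \emph{Multicontact mappings on Hessenberg manifolds}, PhD thesis, Genova, 2004, arXiv:1001.1083. See also J. Lie Theory 15 (2005), 357--377.
\bibitem{P} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.
\bibitem{R} A.~Ruhe, \emph{Rational Krylov sequence methods for eigenvalue computation}, Linear Algebra Appl. 58 (1984), 391--405.
\bibitem{Y} K.~Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. 22 (1993), 413--494.
\end{thebibliography}
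\end{document}
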